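\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\mean}[1]{\langle#1\rangle}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\K}{{\cal K}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\Ai}{Ai}

\begin{document}
\centerline{\Large\bf Self-diffusion in the driven Ising-Kawasaki chain:}
\vspace{.3cm}
\centerline{\Large\bf exact crossover from coarsening to the steady state}
\vspace{1.2cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the distribution of the displacement of a tagged spin in a
ferromagnetic Ising chain with totally asymmetric Kawasaki dynamics, after a
quench to a low temperature with correlation length $\xi$. We use the standard
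description in terms of domains, supplemented by nucleation, and solve it
exactly for an arbitrary initial configuration. In the coarsening regime the
displacement is Gaussian, with variance $t/(4\xi^2)$, i.e., $1/\pi$ times the
square of the mean domain length. Domain lengths follow a Rayleigh law at any
magnetization, as conjectured by Cornell and Bray. For times of order $\xi^4$
the distribution of the displacement is a Fredholm determinant depending on
$t/\xi^4$ only. It interpolates between the Gaussian and Tracy-Widom laws, and
yields the known amplitude of the $t^{2/3}$ growth of the variance as a
limiting case.
\end{abstract}

\newpage
\section{Introduction}

This work is concerned with the motion of a tagged spin in a ferromagnetic
Ising chain, quenched to a low temperature and driven by a strong field under
Kawasaki dynamics~\cite{kawa,kls}. The problem was posed by Godr\`eche and
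Luck~\cite{gl}. For a given spin in a given unmagnetized initial configuration,
they found that the variance of the displacement $r$ has two regimes,
\begin{equation}
\mean{r^2}_c\approx b_r^2\,t/\xi^2\quad(\xi^2\ll t\ll\xi^4),\qquad
\mean{r^2}_c\approx B\,t^{2/3}\quad(t\gg\xi^4),
\label{two}
\end{equation}
where $\xi$ is the equilibrium correlation length. In the first one the system
coarsens, with a mean domain length $L\approx b_L(t/\xi^2)^{1/2}$. They obtained
$B$ from the Kardar-Parisi-Zhang (KPZ) scaling theory~\cite{kpz}. The amplitudes
$b_r$ and $b_L$, the universal ratio $R=(b_r/b_L)^2$, and the Gaussian shape of
the distribution during coarsening were inferred from simulations. The
crossover between the two regimes and the two-time correlations were left open.

The theory of driven coarsening rests on the domain model of Cornell and
Bray~\cite{cb}. These authors solved it for a vanishing fraction of minority
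spins, and conjectured that their distribution of domain lengths holds for any
fraction. To our knowledge the general case, also listed as an open problem
in~\cite{skr}, has remained unsolved. Later progress on tagged particles in
interacting lattice gases~\cite{kms,gb} mainly concerns the hydrodynamic regime
of symmetric dynamics. The closest exact results are those of Derbyshev and
Povolotsky~\cite{dp} on the generalized totally asymmetric exclusion process
(GTASEP)~\cite{gtasep,kps}. For step and alternating initial conditions, they
derived distributions interpolating between Gaussian and KPZ fluctuations. In
that process only clusters of particles move as a whole, whereas in the Ising
chain the domains of both signs do.

Our main result replaces both laws~(\ref{two}) by a single one. At low
temperature, for a typical disordered initial configuration,
\begin{equation}
r\approx\bar r+2\xi\,Z,\qquad
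\Prob(Z\ge X)=\det(1-\K)_{L^2(-\infty,X)},
\label{main}
\end{equation}
where $\bar r$ is an explicit drift [see~(\ref{rbar})], and
\begin{equation}
\K(x,y)=\int_{2-\ii\infty}^{2+\ii\infty}\frac{\dd p}{2\pi\ii}\,
\exp\left(\tau p^2-\frac{\tau}{p^2}+xp-\frac{y}{p}\right),\qquad
\tau=\frac{t}{32\,\xi^4}.
\label{kernel}
\end{equation}
We also solve the model of Cornell and Bray at any magnetization and prove their
conjecture. For zero magnetization we find
\begin{equation}
b_r=\frac12,\qquad b_L=\frac{\sqrt\pi}{2},\qquad R=\frac1\pi .
\label{amps}
\end{equation}

One step is not rigorous. As in~\cite{gl,cb,skr}, the spin dynamics is replaced
by an effective dynamics of domains, on the grounds of a separation of scales.
This step is described in Section~2. What follows is derived from the effective
dynamics without further assumption, first in the coarsening regime
(Section~3), then throughout the crossover (Section~4). The results are
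discussed in Section~5 and collected in Table~\ref{res}.

\section{Driven Ising-Kawasaki chain}

\subsection{Spin dynamics}

The Hamiltonian is ${\cal H}=-\sum_n\sigma_n\sigma_{n+1}$, on an infinite chain.
We call $(+)$ spins particles and $(-)$ spins holes. The only move is
$+-\to-+$, with the heat-bath rate $1/(\e^{\beta\Delta{\cal H}}+1)$. We set
\[
\delta=\e^{-2\beta}\approx\frac{1}{2\xi},\qquad \nu=1-\delta^2,\qquad
\eps=\frac{\delta^2}{1+\delta^2},\qquad s=\frac{\eps t}{2}.
\]
The rate of a move is then $\eps$, $1/2$ or $1-\eps$, according to whether zero,
one or two of the exchanged spins are isolated, i.e., form a domain by
themselves. The Ising measure is stationary~\cite{kls}.

The tagged spin is a particle. The initial configuration ahead of it is encoded
in the number $Y_n$ of holes between it and the $n$th particle on its right,
with $Y_0=0$. In the alternating state, $Y_n=n$. In a disordered state, made of
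independent spins with mean $M$, the increments of $Y_n$ are independent
geometric variables with mean $\gamma=(1-M)/(1+M)$. We take $M=0$ unless stated
otherwise.

\subsection{Flight model}

The effective dynamics is defined as follows, with $s$ as the time variable. At
each $+-$ wall, the particle takes off to the right at unit rate, and the hole
takes off to the left at unit rate. The flying spin crosses the first spin of
the opposite domain. It then crosses each further spin of that domain with
probability $\nu$, until it stops or reaches the end. Flights are instantaneous.
In a domain of length $\ell$, the flight distance $d$ thus has the law
\begin{equation}
w_\ell(d)=(1-\nu)\nu^{d-1}\quad(1\le d<\ell),\qquad w_\ell(\ell)=\nu^{\ell-1}.
\label{w}
\end{equation}
For $\nu=1$ each flight shifts a whole domain by one site: this is the model of
Cornell and Bray. Hole flights alone define the GTASEP in continuous time.

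The reasons for using this model at low temperature are the following.

\begin{enumerate}
\item[(a)] An evaporation $++--\to+-+-$ occurs at rate $\eps$ and creates two
isolated spins. The first to move leaves the other one bound, and crosses the
domain ahead at velocity $1/2$. Each kind of flight therefore has rate $\eps/2$,
and its duration is negligible for $\ell\ll1/\eps$. Domain lengths perform
unbiased random walks~\cite{cb}.

\item[(b)] Domains of length two are an exception, because their spins can
recombine in flight. Spirin, Krapivsky and Redner~\cite{skr} showed by a matched
expansion that this creates a boundary layer of lengths $\ell\sim L^{1/2}$. Seen
from larger scales, the boundary $\ell=0$ is absorbing. Corrections of relative
order $L^{-1/2}$ are thus expected.

\item[(c)] Flying spins occasionally meet and nucleate a domain. On the scale
$\xi$, all that matters is the rate at which nuclei reach a length $\ell_0$ with
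$\xi^{1/2}\ll\ell_0\ll\xi$. Large domains hardly change while a nucleus grows to
this length, and all of them are crossed by the same flux $\eps/2$. The rate
therefore has its steady-state value. In the Ising measure each small length
occurs with density $\delta^2$ per site of the opposite phase. For lengths
diffusing at rate $\eps/2$, this gives a rate $\eps\delta^2/(2\ell_0)$ per site.
The flight model has the same rate: it deposits single spins at rate
$\eps\delta^2/2$ per site, and a fraction $1/\ell_0$ of them reach length
$\ell_0$.
\end{enumerate}

Points (a) and (b) are the accepted description of the coarsening regime, where
nucleation is negligible and one may set $\nu=1$. Point (c) extends it to
$t\sim\xi^4$.

\subsection{Steady state}

Two exact properties support this identification. They hold at all temperatures
and magnetizations.

First, the flight model has the same stationary measure as the spin chain. On a
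ring, a configuration with $n$ domains of each sign has Ising weight
$\delta^{2n}$. Consider a flight of distance $d$. Set $\alpha=1$ if the spin
stops short, $\alpha'=1$ if it was isolated before take-off, and zero otherwise.
The flight has rate $\nu^{d-1}\delta^{2\alpha}$, and changes $n$ into
$n'=n+\alpha-\alpha'$. The reverse flight belongs to the mirror-image dynamics,
where it has rate $\nu^{d-1}\delta^{2\alpha'}$. Since $n+\alpha=n'+\alpha'$, the
two probability fluxes are equal. The total flux into a configuration is thus
its weight times its escape rate in the mirror dynamics. Both dynamics have
escape rate $2n$, which proves stationarity.

Second, the currents coincide. In the Ising measure, $(+)$ and $(-)$ domains have
independent geometric lengths, with laws $(1-a)a^{\ell-1}$ and
$(1-b)b^{\ell-1}$, where $(1-a)(1-b)=\delta^2ab$. Equivalently,
\begin{equation}
b=\frac{1-a}{1-\nu a},\qquad (1-\nu a)(1-\nu b)=\delta^2 .
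\label{ab}
\end{equation}
Let $c$ be the density of $+-$ walls. Per unit of time $t$, the currents in the
spin chain and in the flight model are respectively
\[
c\left[\eps+\left(\tfrac12-\eps\right)(2-a-b)\right],\qquad
\frac{c\,\eps}{2}\left[\frac{1}{1-\nu a}+\frac{1}{1-\nu b}\right].
\]
Both are equal to $c\,\eps\,[2-\nu(a+b)]/(2\delta^2)$. The two dynamics therefore
share all the quantities that enter the KPZ theory.

\section{Coarsening regime}

\subsection{Displacement of a tagged spin}

In this section $\nu=1$. Label particles and holes separately, from left to
right, and let $y_k$ be the label of the last hole on the left of particle $k$.
The displacement of this particle is $y_k(s)-y_k(0)$. We tag particle $0$, so
that $y_n(0)=Y_n$.

A flight of particle $k$ replaces $y_k$ by $y_{k+1}$. A flight of hole $j+1$
raises to $j+1$ all the $y_k$ that are equal to $j$. Either operation is void if
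the spin is not at a $+-$ wall, so that every spin can be given its own Poisson
clock of unit rate. Let $e_j$ be the map of the integers which sends $j$ to
$j+1$ and fixes all other points. Viewing $y$ as a function of the label $k$,
the two operations read
\[
y\to y\circ e_k,\qquad y\to e_j\circ y .
\]
One acts on the right and the other on the left, so they commute. Hence
\begin{equation}
y(s)=\Psi_s\circ y(0)\circ\Phi_s ,
\label{flow}
\end{equation}
where $\Psi_s$ is the composition of the maps $e_j$ in chronological order, and
$\Phi_s$ that of the maps $e_k$ in reverse order. At fixed $s$ these two random
maps are independent and have the same law. Each is the flow, over a time $s$,
of walkers which step to the right at unit rate and coalesce when they meet.

Equation~(\ref{flow}) solves the model. Following one walker in each flow, we
obtain the identity in law
\begin{equation}
r=Y_N+N',
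\label{poisson}
\end{equation}
where $N$ and $N'$ are independent Poisson variables with mean $s$. It holds at
all times and for every initial configuration. In the alternating state, $r$ is
a Poisson variable with mean $2s=\eps t$.

For almost every disordered configuration, $Y_n-Y_{\lfloor s\rfloor}$ differs
from $\gamma(n-s)$ by $o(s^{1/2})$, uniformly for $|n-s|\le s^{2/3}$. The
displacement is therefore asymptotically Gaussian, centered at
\begin{equation}
\bar r=s+Y_{\lfloor s\rfloor},
\label{rbar}
\end{equation}
with variance $(1+\gamma^2)s$. For $M=0$ this gives
\begin{equation}
\mean{r^2}_c\approx\eps t\approx\frac{t}{4\xi^2},
\label{var}
\end{equation}
i.e., $b_r=1/2$. An average over initial configurations would double this value.

\subsection{Domain lengths}

Start from a disordered state with any $|M|<1$. As in the method of empty
intervals~\cite{abd}, consider the probability $E(\ell)$ that particles $k$ and
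$k+\ell$ belong to the same domain, i.e., that $y_{k+\ell}(s)=y_k(s)$. The number
of $(+)$ domains longer than $\ell$, per particle, is $E(\ell)-E(\ell+1)$.

In either flow, the distance between two walkers makes steps $\pm1$, each at
unit rate, and is absorbed at zero. Starting from $n$, it survives up to time
$s$ with probability
\[
q_s(n)=\sum_{-n<m\le n}p_s(m)\approx\erf\frac{n}{2\sqrt s},
\]
where $p_s(m)=\e^{-2s}I_m(2s)$ is the law of the free walk. According
to~(\ref{flow}), the distance $\ell$ is transformed in three stages. It first
evolves into some $n$ under $\Phi_s$. It is then replaced by a sum of $n$ initial
gaps, distributed as $Y_n$. It finally evolves under $\Psi_s$. Set
$U(n)=\mean{q_s(Y_n)}$, and extend $U$ to an odd function. The method of images
gives $1-E(\ell)=\sum_np_s(n-\ell)U(n)$, hence the exact expression
\[
E(\ell)-E(\ell+1)=\sum_n\bigl[p_s(n-\ell-1)-p_s(n-\ell)\bigr]U(n).
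\]
Let $s\to\infty$ with $\ell$ and $n$ of order $s^{1/2}$. The function $U$ is
bounded, and tends to $\erf(\gamma n/(2\sqrt s))$ by the law of large numbers.
By the local limit theorem, the bracket becomes the derivative with respect to
$\ell$ of a Gaussian density of variance $2s$. The Gaussian integral yields
\begin{equation}
E(\ell)-E(\ell+1)\approx\frac{\dd}{\dd\ell}
\erf\frac{\gamma\ell}{2\sqrt{(1+\gamma^2)s}}
=\frac{1}{L_+}\exp\left(-\frac{\pi\ell^2}{4L_+^2}\right).
\label{rayleigh}
\end{equation}
The value at $\ell=0$ shows that $L_+$ is the mean length of $(+)$ domains. The
result for $(-)$ domains follows by changing $\gamma$ into $1/\gamma$:
\begin{equation}
L_\pm\approx\frac{\sqrt{2\pi(1+M^2)s}}{1\mp M}.
\label{lpm}
\end{equation}
The reduced length $x=\ell/L_\pm$ therefore has the Rayleigh density
$(\pi x/2)\,\e^{-\pi x^2/4}$, for both signs and every magnetization. This is the
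conjecture of~\cite{cb}. Equation~(\ref{lpm}) agrees with the density of walls
which was deduced there from the conjecture and checked by simulations. For
$M=0$ we have $L^2\approx\pi\eps t$, which completes the derivation
of~(\ref{amps}).

\subsection{Two-time correlation}

Take the alternating initial state. Then $y(s)=\Psi_s\circ\Phi_s$ is distributed
as a single flow of duration $2s$. Apply~(\ref{poisson}) to the evolution
between times $s$ and $s+\Delta$, so that $N$ and $N'$ now have mean $\Delta$.
The increment of $r$ is $N'+y_N(s)-y_0(s)$. The difference $y_N(s)-y_0(s)$ is an
absorbed walk, started at $N$ and run for a time $2s$. Its mean stays equal to
$N$, and its variance grows at rate $2$ as long as it survives. The increment
thus has variance $2\Delta+2\int_0^{2s}\mean{q_u(N)}\,\dd u$. Since $r(s)$ has
variance $2s$, we obtain
\[
\mean{r(s)\,r(s+\Delta)}_c=\int_0^{2s}\bigl(1-\mean{q_u(N)}\bigr)\,\dd u .
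\]
For large $s$, with $x=\Delta/\sqrt{8s}$ fixed, this becomes
\begin{equation}
\frac{\mean{r(s)\,r(s+\Delta)}_c}{\mean{r^2(s)}_c}\to
(1+2x^2)\erfc x-\frac{2x}{\sqrt\pi}\,\e^{-x^2}.
\label{twotime}
\end{equation}
The displacement is thus far from being a Brownian motion, in spite
of~(\ref{var}). Its fluctuations are renewed over a time lag of order
$\xi\,t^{1/2}\ll t$, during which the spin drifts across a few domains.

\section{Crossover to the steady state}

\subsection{Distribution of the displacement at finite times}

We now take $0<\nu<1$, and evaluate the probability that $r\ge m$, i.e., that
the tagged particle has crossed the first $m$ holes ahead of it.

Retain these $m$ holes, and the $n$ particles initially located between the
tagged one (included) and the last of these holes. Number the particles
$j=1,\dots,n$ from right to left. Let $\lam_j$ be the number of retained holes
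on the right of particle $j$, so that $0=\lam_0\le\lam_1\le\dots\le\lam_n$. A
spin lying to the right of a retained particle and to the left of a retained
hole is itself retained, and the laws~(\ref{w}) are consistent under truncation.
The sequence $\lam$ is therefore a finite Markov chain. Whenever
$g=\lam_j-\lam_{j-1}$ is positive, two kinds of moves are possible:
\begin{itemize}
\item a particle flight lowers $\lam_j$ by $d$, at rate $w_g(d)$;
\item a hole flight lowers $\lam_j,\dots,\lam_{j+d-1}$ by one, at rate $w_h(d)$,
where $h$ is the number of terms equal to $\lam_j$.
\end{itemize}
The event $r\ge m$ means that the absorbing state $\lam=0$ has been reached. We
show that its probability, for any initial configuration, is
\begin{equation}
P_s(\lam)=\det_{1\le i,j\le n}\left[\oint\frac{\dd a}{2\pi\ii}\,
\frac{b^{\,i-j}\,a^{-\lam_j}}{a-1}\,\e^{s(a-b-1)}\right].
\label{det}
\end{equation}
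Here $b$ is the function of $a$ given in~(\ref{ab}), and the contour is a circle
with $1<|a|<1/\nu$. The form of~(\ref{det}) is modeled on the determinants known
for the exclusion process~\cite{schutz,rs} and the GTASEP~\cite{gtasep}; see
also~\cite{mr}.

Denote the right side by $D$. It is defined for all integer sequences $\lam$.
Let $T_j$ and $B_j$ multiply the integrand of column $j$ by $a$ and by $b$,
respectively. Thus $T_j$ lowers $\lam_j$ by one, and
\begin{equation}
\frac{\partial D}{\partial s}=-\sum_jB_jD+\sum_j(T_j-1)D .
\label{back}
\end{equation}
We have to check that this is the backward equation of the Markov chain.

The first sum describes particle flights. If $\lam_j=\lam_{j-1}$, then $B_jD=0$:
for $j>1$ two columns are equal, and for $j=1$ the integrand of the first column
is analytic inside the contour. Now let $g=\lam_j-\lam_{j-1}>0$. Expanding $b$
in powers of $a$, we have
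\[
-B_j=\sum_{d\ge1}(1-\nu)\nu^{d-1}T_j^d-1 .
\]
The terms with $d>g$ add up to $\nu^g(1-B_j)T_j^g$, and $B_jT_j^gD=0$ by the
previous remark. Hence $-B_jD=\sum_{d=1}^gw_g(d)\,T_j^dD-D$, as required.

The second sum describes hole flights. Consider a maximal block of equal terms
$\lam_j=\dots=\lam_{j+h-1}$. Let $v_0,\dots,v_{h-1}$ be the corresponding
columns, and $v'_l$ the column $v_l$ with an extra factor $a-1$ in its
integrand. The identity $(1-\nu a)b=1-a$ gives
\begin{equation}
\nu\,(v_{l-1}+v'_{l-1})=v_{l-1}+v'_l\qquad(1\le l<h).
\label{cols}
\end{equation}
In particular, for $l\le k<h$, the column $v'_l$ is a linear combination of
$v_l,\dots,v_{k-1}$ and $v'_k$. Set $\Pi_k=T_j\cdots T_{j+k-1}$, with $\Pi_0=1$.
By~(\ref{cols}), the determinant $\nu^k\Pi_k(T_{j+k}-1)D$ contains the columns
\[
v_0+v'_1,\quad\dots,\quad v_{k-1}+v'_k,\quad v'_k .
\]
Going from right to left, the primed term can be dropped from each of the first
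$k$ columns. What remains is $(T_{j+k}-1)D$. Summing over the block, we get
\[
\sum_{k=0}^{h-1}(T_{j+k}-1)D=\sum_{k=0}^{h-1}\nu^k(\Pi_{k+1}-\Pi_k)D
=\sum_{d=1}^hw_h(d)\,\Pi_dD-D ,
\]
as required. A block of zeros does not contribute. In that case $j=1$ and
$v'_0=0$ by analyticity, so that~(\ref{cols}) makes each $v'_k$ a combination of
$v_0,\dots,v_{k-1}$.

It remains to check the initial condition. For $\lam=0$ the matrix is triangular
with unit diagonal, and $D=1$. For $\lam\ne0$ and $s=0$, the integrand of the
last column is analytic outside the contour and falls off at least as $1/a^2$,
so that $D=0$. This proves~(\ref{det}).

The result simplifies in the alternating state, where $n=m$ and $\lam_j=j$. Each
entry is the sum of the residues at $a=0$ and $a=1$. In the first one we write
$1/(a-1)=-1/(b(1-\nu a))$. In the second one we use the involution
$a\leftrightarrow b$, which maps $1$ to $0$, preserves $ab$, and changes
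$\dd a/(a-1)$ into $\dd a/(a(1-\nu a))$. The entry $(i,j)$ is then the
coefficient of $a^{j-1}$ in
\[
\frac{b^{-j}\,\e^{s(b-a-1)}}{1-\nu a}
\left(a^{i-1}-b^{i-1}\e^{2s(a-b)}\right).
\]
The prefactor does not depend on $i$ and equals $1$ at $a=0$. It is therefore
removed by adding to each column a combination of the previous ones. We are left
with
\begin{equation}
\Prob(r\ge m)=\det_{0\le j,k<m}(\delta_{jk}-K_{jk}),\qquad
K_{jk}=\oint\frac{\dd a}{2\pi\ii}\,\frac{b^k}{a^{j+1}}\,\e^{2s(a-b)},
\label{flat}
\end{equation}
where the contour encircles the origin only. For $\nu\to1$ the matrix $K$ has
rank one, and the Poisson law of Section~3.1 is recovered.

The matrix $K$ is the continuous-time limit of the GTASEP kernel found
in~\cite{dp} for the alternating state. Although the two processes differ, their
one-point laws thus coincide for this initial condition. The scaling function
derived below consequently belongs to the transitional family of~\cite{dp}.

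\subsection{Low-temperature scaling form}

Let $\delta\to0$ at fixed $\tau=\delta^2s$, which is asymptotically the variable
in~(\ref{kernel}). In~(\ref{flat}), set
\[
m=2s+\frac X\delta,\quad j=2s+\frac x\delta,\quad k=2s+\frac y\delta,\qquad
\frac1a=1+\delta p,\quad\frac1b=1+\frac\delta p .
\]
The last two relations parametrize~(\ref{ab}) exactly. Choose the contour
$a=\e^{\ii\theta}/(1+2\delta)$. On it $|p|\ge2$, and it tends to the line
${\rm Re}\,p=2$. At fixed $p$ we have
\[
a^{-j}\e^{2s(a-1)}\to\e^{\tau p^2+xp},\qquad
b^k\e^{-2s(b-1)}\to\e^{-\tau/p^2-y/p}.
\]
For $x,y\le X$ and small $\delta$, the moduli of these two factors are bounded by
$C\,\e^{3x/2-c\theta^2/\delta^2}$ and $C\,\e^{-y}$, with positive constants
depending only on $\tau$ and $X$. Hence
\[
K_{jk}/\delta\to\K(x,y),\qquad |K_{jk}|\le C\delta\,\e^{3x/2-y}.
\]
By Hadamard's inequality, the term of order $n$ in the Fredholm expansion
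of~(\ref{flat}) is at most $(C\e^{X/2})^n\,n^{n/2}/n!$. The limit can thus be
taken term by term. This establishes~(\ref{main}) for the alternating state,
where $\bar r\approx2s$. It also shows that
$\Prob(\delta(r-2s)<X)\le C\e^{X/2}$ for $X\le0$, uniformly in $\delta$.

\subsection{Disordered initial condition}

We now show that the same limit holds for a typical disordered configuration,
with $\bar r$ given by~(\ref{rbar}).

Draw $\lam$ as a Young diagram, whose row $i\ge1$ has initial length
$\ell_i=\max(m-Y_{i-1},0)$. Particle flights shorten rows, and hole flights
shorten columns. All diagrams can be evolved together, by a graphical
construction in the manner of Harris~\cite{harris}. Each row has a Poisson clock
of unit rate. When the clock of row $i$ rings, every positive integer is marked
independently with probability $1-\nu$, and $\ell_i$ is replaced by
$\max(\ell_{i+1},\varphi(\ell_i))$. Here $\varphi(\ell)$ is the largest marked
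integer less than $\ell$, or zero if there is none. Columns are treated in the
same way. Since $\varphi$ is nondecreasing, the evolution commutes with the union
of diagrams. The survival probability $1-P_s$ is therefore increasing under
inclusion, and subadditive under union. It is smallest for $\nu=1$, when there
are no marks.

We also need a bound for rectangles. Give the cell in row $i$ and column $k$ the
weight $\e^{\delta(i+2k)}$, and let $W$ be the total weight of the diagram. The
cells that a particle flight can remove are the last cells of the columns. If a
row contains $g$ of them, they are removed at rates $1,\nu,\dots,\nu^{g-1}$,
counting from its end. With $z=\e^{-2\delta}$, we have
\[
\sum_{l=0}^{g-1}(\nu z)^l\ge\frac{1-z}{1-\nu z}\sum_{l=0}^{g-1}z^l,\qquad
\frac{1-z}{1-\nu z}=1-O(\delta).
\]
Moreover, the last cell of a column carries at least a fraction
$1-\e^{-\delta}$ of the weight of that column. Particle flights thus reduce $W$
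at a mean rate of at least $(\delta-O(\delta^2))W$. Likewise, hole flights reduce
it at a mean rate of at least $(2\delta-O(\delta^2))W$. A nonempty diagram has
$W\ge1$. A rectangle with $i$ rows and $k$ columns therefore survives with
probability at most $C\delta^{-2}\e^{\delta(i+2k-3s)}$. Using also the bound with
rows and columns interchanged, we obtain
\begin{equation}
1-P_s\le\frac{C}{\delta^2}
\exp\left(\frac{3\delta}{2}(i+k-2s)-\frac\delta2|i-k|\right).
\label{rect}
\end{equation}

Take $m=\bar r+X/\delta$, rounded to an integer. The last cell $(i,k)$ of row $i$
obeys
\[
i+k=2s+\frac X\delta+\eta_i+O(1),\qquad
\eta_i=(Y_{\lfloor s\rfloor}-s)-(Y_{i-1}-i).
\]
Up to a bounded term, $\eta_i$ is an increment of a centered random walk. Except
for initial configurations whose probability is smaller than any power of
$\delta$, there are fewer than $4s$ rows, all of them have
$|\eta_i|\le\delta^{-11/10}$, and those with $|i-s|\le\delta^{-3/2}$ have
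$|\eta_i|\le\delta^{-4/5}$.

A diagram is the union of the rectangles spanned by the last cells of its rows.
Call a rectangle remote if $|i-s|>\delta^{-3/2}$. By~(\ref{rect}), the total
survival probability of the remote rectangles is smaller than any power of
$\delta$. Let $\Lambda_\pm$ be the diagrams of the alternating state with
$m=2s+X/\delta\pm2\delta^{-4/5}$. Their remote rectangles are negligible for the
same reason. Up to remote rectangles we have
$\Lambda_-\subset\lam\subset\Lambda_+$, and so
\[
P_s(\Lambda_+)-o(1)\le P_s(\lam)\le P_s(\Lambda_-)+o(1).
\]
Both bounds tend to the determinant in~(\ref{main}), which is continuous in $X$.
This completes the derivation of the main result.

The moments of $\delta(r-\bar r)$ converge as well. The above comparison is
uniform for $|X|\le\delta^{-1/10}$, with errors smaller than any power of
$\delta$. Together with the last estimate of Section~4.2 and with $r\ge0$, it
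controls the left tail. The right tail is dominated by that of~(\ref{poisson}).

\subsection{Short and long times}

For $\tau\ll1$, measure $x$ and $y$ in units of $\sqrt{2\tau}$. Let $f$ and $F$
be the standard Gaussian density and distribution function. The kernel becomes
$f(x)-2\tau yF(x)+O(\tau^2)$. It has rank two to this order, and the determinant
reads
\[
\Prob(Z\ge\sqrt{2\tau}\,u)=1-F
+\tau\left[(u^2-1)F(1-F)+uf(1-3F)-2f^2\right]+O(\tau^2),
\]
with $f=f(u)$ and $F=F(u)$. Gaussian integrations give
\begin{equation}
\mean{Z}\approx-\frac{4}{3\sqrt\pi}\,(2\tau)^{3/2},\qquad
\mean{Z^2}_c=2\tau-2\tau^2+\cdots
\label{small}
\end{equation}
The leading term of the variance reproduces~(\ref{var}).

The mean provides an independent check of Sections~3 and~4. A flight through a
domain of length $\ell$ covers on average
$(1-\nu^\ell)/(1-\nu)\approx\ell-\delta^2\ell^2/2$ sites. For the alternating
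state this implies $\dd\mean{r}/\dd s\approx2-\delta^2\mean{\ell^2}/L$. The
Rayleigh law~(\ref{rayleigh}), which also holds for this state with $\gamma=1$,
gives $\mean{\ell^2}/L=4\sqrt{2s/\pi}$. Integrating over $s$, we recover exactly
the first result in~(\ref{small}).

For $\tau\gg1$, set $x=-2\tau-(6\tau)^{1/3}x'$, and similarly for $y$. The
leading part of the exponent in~(\ref{kernel}) is $\tau(p^2-p^{-2}-2p+2/p)$. On
the line $p=1+\ii v$ its real part is $-\tau v^4(3+v^2)/(1+v^2)^2$, so that the
integral is dominated by $p=1$. Near this point it behaves as $2\tau(\ln p)^3$.
Up to a conjugation, the kernel therefore becomes $\Ai(x'+y')$. The determinant
of the latter kernel on $(u,\infty)$ is $F_1(2u)$, where $F_1$ is the Tracy-Widom
distribution of the Gaussian orthogonal ensemble~\cite{sas,fs}. Hence
\begin{equation}
Z\approx-2\tau-\tfrac12(6\tau)^{1/3}\chi ,
\label{large}
\end{equation}
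where $\chi$ has distribution $F_1$, with variance $1.60778$~\cite{ps}. In the
original units, this law corresponds to a drift velocity and an amplitude
\[
V\approx\eps(1-\delta),\qquad
B\approx\frac{3^{2/3}}{4}\,\mean{\chi^2}_c\,\e^{-4\beta/3}
=0.83608\,\e^{-4\beta/3}.
\]
These are the low-temperature forms of the expressions obtained in~\cite{gl} for
the spin chain. The KPZ scaling hypothesis has not been used here.

\section{Discussion}

The two regimes of driven self-diffusion found in~\cite{gl} are the two ends of
the single law~(\ref{main}). In particular, the variance has the scaling form
$\mean{r^2}_c\approx4\xi^2\mean{Z^2}_c$, where $\mean{Z^2}_c$ depends on
$t/(32\xi^4)$ only, with no adjustable constant. Table~\ref{res} compares our
results with what was known.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
quantity&earlier work&present work\\
\hline
law of $r$, $\xi^2\ll t\ll\xi^4$&Gaussian (simulations)~\cite{gl}&Gaussian, from~(\ref{poisson})\\
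$b_r$&0.42 (fit)~\cite{gl}&$1/2$\\
$b_L$&0.70 (fit)~\cite{gl}&$\sqrt\pi/2$\\
$R$&0.36 (fit)~\cite{gl}&$1/\pi$\\
domain lengths, any $M$&conjecture~\cite{cb}&(\ref{rayleigh}), (\ref{lpm})\\
two-time correlation&open&(\ref{twotime})\\
\hline
law of $r$, $t\sim\xi^4$&open&(\ref{main})\\
law of $r$, $t\gg\xi^4$&KPZ theory~\cite{gl}&(\ref{large})\\
\hline
\end{tabular}
\caption{\small Low-temperature behavior of the chain with totally asymmetric
dynamics. The last column is derived from the flight model of Section~2.2.}
\label{res}
\end{center}
\end{table}

The values of $b_r$ and $b_L$ fitted in~\cite{gl} lie below ours, by 16\% and
21\%. Those simulations reached $L\approx22$, where the expected relative
correction $L^{-1/2}$ is still about $0.2$. The recombination of domains of
length two slows down the dynamics, so the sign is also the expected one. We
attribute the difference to this effect, together with the onset of the
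crossover, but we have not tested this numerically. The same caveat applies to
the non-Gaussian tail of domain lengths reported in~\cite{skr} for a model with
recombination. Simulations of the domain model itself~\cite{cb} agree
with~(\ref{rayleigh}) and~(\ref{lpm}).

For symmetric dynamics, the rate at which a domain moves depends on its
length~\cite{cks}, and~(\ref{flow}) is lost. One exact relation can still be
obtained. The pair created by an evaporation recombines at unit rate, whereas
each of its spins leaves at rate $1/2$, and then crosses a long domain with
probability close to $1/\ell$. In the corresponding domain model, each domain
shifts in either direction at rate $\eps/(2\ell)$. Start from the alternating
state, so that $r_k=y_k-k$. Every $(+)$ domain increases $\sum_kr_k^2$ at a mean
rate $2\ell\times\eps/(2\ell)=\eps$. Across a $(-)$ domain we have
$r_{k+1}-r_k=\ell-1$, and its two shifts either add $\ell$ to $r_k$ or subtract
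$\ell$ from $r_{k+1}$. The two changes of $\sum_kr_k^2$ add up to $2\ell$, which
again gives a mean rate $\eps$. There are $2/L$ domains per particle, hence
\[
\frac{\dd\mean{r^2}}{\dd t}=\frac{2\eps}{L}.
\]
The amplitudes of the laws $L\approx a_L(t/\xi^2)^{1/3}$ and
$\mean{r^2}\approx a_r^2(t/\xi^2)^{2/3}$ must then obey $a_r^2a_L=3/4$. The fits
of~\cite{gl}, made for a disordered initial state, give $0.68$.

Two questions remain open. The first is to prove that the spin chain and the
flight model have the same low-temperature limit, which requires a rigorous
control of the boundary layer of short domains. The second is to find the
analogue of~(\ref{main}) for symmetric dynamics, where the crossover takes place
at $t\sim\xi^5$.

\end{document}
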